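\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\MinCost}{\textsc{Structural Optimal Jacobian Accumulation}}
\newcommand{\MinRep}{\textsc{Minimum Edge Count}}
\newcommand{\FAS}{\textsc{Feedback Arc Set}}
\newcommand{\IS}{\textsc{Independent Set}}
\newcommand{\VC}{\textsc{Vertex Cover}}
\newcommand{\NP}{\textsf{\textup{NP}}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\back}{back}

\newcommand{\defproblem}[3]{%
  \begin{center}\fbox{\begin{minipage}{.93\textwidth}
  #1\par\smallskip
  \begin{tabular}{@{}p{1.8cm}p{.82\textwidth}@{}}
  \emph{Input:} & #2\\ \emph{Question:} & #3
  \end{tabular}\end{minipage}}\end{center}}

\title{Short Proofs that Structural Optimal Jacobian Accumulation and
Minimum Edge Count are NP-Complete}
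\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit two vertex elimination problems from algorithmic differentiation,
\MinCost{} and \MinRep. Bentert, Crane, Drange, Mizutani, and Sullivan proved
that both are \NP-complete and that, under the exponential time hypothesis,
neither has a $2^{o(n+m)}$-time algorithm. We prove each of these two theorems
with a single count. For the first problem, the cost of every elimination order
of our DAG is a constant plus the number of arcs of a given digraph that point
backward in that order. For the second, we replace every vertex of a cubic graph
by the same six-vertex gadget and every edge by one arc. Neither construction
contains a path with more than three arcs.
\end{abstract}

\section{Introduction}

Algorithmic differentiation evaluates the derivatives of a numerical program by
applying the chain rule to its elementary steps; see Griewank and
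Walther~\cite{GW08} for background. The data flow of the program forms a directed
acyclic graph (DAG) $D=(S\uplus I,A)$. Here $S$ consists of the sources and
sinks, which stand for inputs and outputs, and the \emph{internal} vertices $I$
stand for intermediate values.

To \emph{eliminate} $v\in I$, one adds every missing arc from an in-neighbor of
$v$ to an out-neighbor of $v$ and then removes $v$. The chain rule spends one
multiplication on each pair of an in-neighbor and an out-neighbor, so the
\emph{cost} of this step is the product of the current in-degree and out-degree
of $v$. An \emph{elimination sequence} $\sigma$ lists distinct internal vertices
to be eliminated in turn. It leaves a DAG $D_\sigma$, and $\cost(\sigma)$ is the
sum of the costs of its steps. A sequence that lists all of $I$ is \emph{total},
and it yields the Jacobian. The first problem asks how cheaply this can be done.

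\defproblem{\MinCost}
{A DAG $D$ and an integer $k$.}
{Is $\cost(\sigma)\le k$ for some total elimination sequence $\sigma$?}

Naumann~\cite{Nau08} proved hardness for a version of Jacobian accumulation in
which the local derivatives may be algebraically related. The problem above
offers no such relations, as only the graph is given.

The second problem goes back to work of Griewank and Vogel~\cite{GV05}. It allows
the elimination to stop early and asks for a small representation of the Jacobian.

\defproblem{\MinRep}
{A DAG $D$ and an integer $k$.}
{Does $D_\sigma$ have at most $k$ arcs for some elimination sequence $\sigma$,
total or not?}

The complexity of both problems was still listed as open in 2023~\cite{Aks23}.
Bentert et al.~\cite{BCD25} then showed that both are \NP-complete and that the
exponential time hypothesis (ETH) excludes $2^{o(n+m)}$-time algorithms. For the
first problem they reduce from \VC. They evaluate a four-phase sequence in one
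direction; in the other, they bound the cost of each vertex from below and charge
a vertex cover to the excess. For the second problem they reduce from \IS{} on
graphs with degrees two and three and girth at least five. This takes four types
of nine-vertex gadgets, a set of shared sinks, and an argument about minimal
solutions. Crane et al.~\cite{CDF26} later added approximation lower bounds for
both problems.

\paragraph*{Our Results.}
We give shorter proofs of both hardness theorems of~\cite{BCD25}, including the
ETH bounds. In each proof, one formula gives both directions of the reduction.

For \MinCost{} we start from another ordering problem, \FAS. The two instances
have the same orderings and their objective values differ by a constant, so no
solution has to be translated. The gadget itself is close to the one
in~\cite{BCD25}, as we explain after the proof; what is new is the exact cost
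formula.

For \MinRep{} we keep from~\cite{BCD25} the plan of giving each vertex its own
sources and sinks, so that each member of an independent set saves one arc. The
gadget is new. It has two internal vertices, one sending and one receiving the
arcs between gadgets, so that no path can enter a gadget and leave it again. This
removes the vertex types, the shared sinks, the girth condition, and the
minimality argument.

\section{Preliminaries and Basic Observations}\label{sec:prelim}

This section fixes notation and recalls the standard facts that we use.

\paragraph*{Notation.}
Graphs have no loops or parallel edges, and $n$ and $m$ count the vertices and
the edges (or arcs) of the graph at hand. Paths in digraphs are directed, and the
\emph{inner} vertices of a path are those other than its ends. The
\emph{neighbors} of a vertex $v$ in a digraph are its in- and out-neighbors, and
$\deg(v)$ is their number. We write $[P]$ for $1$ if the statement $P$ holds and
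for $0$ otherwise.

\paragraph*{Reductions and the ETH.}
The ETH~\cite{IP01} asserts that, for some $\varepsilon>0$, no algorithm decides
\textsc{3-Sat} on $n$ variables in time $O(2^{\varepsilon n})$. We call a
polynomial-time many-one reduction between graph problems \emph{linear} if its
output has $O(n+m)$ vertices and edges. Such a reduction transfers both
\NP-hardness and the absence of a $2^{o(n+m)}$-time algorithm. Each of the
following problems is \NP-hard and, under the ETH, has no such algorithm:
\begin{enumerate}
\item[(A)] \FAS{} on bipartite digraphs without $2$-cycles or isolated vertices;
\item[(B)] \IS{} on cubic (that is, $3$-regular) graphs.
\end{enumerate}
For (A), these bounds hold for \VC~\cite{IPZ01,Kar72}, and Karp's
reduction~\cite{Kar72} from \VC{} is linear and produces digraphs of this
kind.\footnote{For completeness, Karp's digraph has an arc $(v',v'')$ for each
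vertex $v$, and arcs $(u'',v')$ and $(v'',u')$ for each edge $\{u,v\}$. Every
cycle contains consecutive vertices $u',u'',v',v''$ for some edge $\{u,v\}$, so
deleting $(v',v'')$ for all $v$ in a vertex cover destroys all cycles. Conversely,
for every edge these four vertices form a cycle. So if an arc set meets all
cycles, then the heads of its arcs, with primes dropped, form a vertex cover.}
For (B), see Mohar~\cite{Moh01} for \NP-hardness, and Amiri~\cite{Ami20}, building
on Johnson and Szegedy~\cite{JS99}, for the ETH bound.

\paragraph*{Fundamental Observations.}
Both elimination problems lie in \NP, since a given sequence can be carried out
in polynomial time. We also use the well-known description of elimination by
paths; see Rose and Tarjan~\cite{RT78} and, in the present setting, Crane et
al.~\cite{CDF26}.

\begin{proposition}\label{prop:path}
Let $X$ be the set of vertices in an elimination sequence $\sigma$ of a DAG $D$,
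and let $x,y\notin X$ be distinct vertices. Then $(x,y)$ is an arc of $D_\sigma$
if and only if $D$ has a path from $x$ to $y$ with all inner vertices in $X$.
\end{proposition}

\begin{proof}
This is clear for the empty sequence. Suppose it holds for $\sigma$, and eliminate
$w$ next. Afterwards $(x,y)$ is an arc exactly if $D_\sigma$ contains $(x,y)$ or
contains both $(x,w)$ and $(w,y)$. By induction and acyclicity, these two options
say that $D$ has a path from $x$ to $y$ with all inner vertices in $X\cup\{w\}$
that avoids $w$ or visits $w$, respectively.
\end{proof}

In particular, $D_\sigma$ depends only on $X$, and we also denote it by $D_X$.

\section{\MinCost{} is \NP-complete}

Given an ordering $\sigma$ of the vertices of a digraph, call an arc $(u,v)$
\emph{backward} if $v$ precedes $u$, and let $\back(\sigma)$ be the number of
backward arcs. A digraph is acyclic exactly if some ordering has no backward arc.
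Hence the question whether $k$ arc deletions can destroy all cycles has the
following form.

\defproblem{\FAS}
{A digraph $H=(V,F)$ and an integer $k$.}
{Is $\back(\sigma)\le k$ for some ordering $\sigma$ of $V$?}

\begin{theorem}[Bentert et al.~\cite{BCD25}]\label{thm:cost}
The problem \MinCost{} is \NP-complete, and it has no $2^{o(n+m)}$-time algorithm
unless the ETH fails.
\end{theorem}

\begin{proof}
Let $(H=(V,F),k)$ be an instance of (A) with bipartition $V=L\uplus R$. The DAG
$D$ has the vertices $v$ and $v^*$ for each $v\in V$, and is built as follows
(see Figure~\ref{fig:cost}).
\begin{itemize}
\item For each $v\in V$, join $v$ to $v^*$.
\item For each $(u,v)\in F$, join $v$ to both $u$ and $u^*$.
\end{itemize}
Direct all these edges from left to right in the order $L^*,L,R,R^*$, where $L^*$
and $R^*$ are the starred copies of $L$ and $R$. The sources are then $L^*$, the
sinks are $R^*$, and the total elimination sequences are the orderings of $V$.
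We claim that every ordering $\sigma$ satisfies
\begin{equation}\label{eq:cost}
  \cost(\sigma)=2|F|+\back(\sigma).
\end{equation}

Consider the moment at which a vertex $v\in L$ is eliminated, and apply
Proposition~\ref{prop:path}. The only in-neighbor of $v$ is $v^*$. Its
out-neighbors lie in the disjoint pairs $\{u,u^*\}$, where $u$ ranges over the
neighbors of $v$ in $H$. If $u$ precedes $v$, then the pair contributes just
$u^*$. If $u$ follows $v$, then the pair contributes $u$, and it also contributes
$u^*$ exactly if $(u,v)\in F$. So eliminating $v$ costs
\[
  \deg_H(v)+\text{the number of backward arcs of $H$ with head $v$}.
\]
The same holds for $v\in R$, with in- and out-neighbors exchanged. As $H$ has no
$2$-cycles, the degrees sum to $2|F|$, and \eqref{eq:cost} follows.

Thus $(H,k)$ is a yes-instance if and only if $(D,2|F|+k)$ is. The reduction is
linear, because $D$ has $2|V|$ vertices and $|V|+2|F|$ arcs.
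\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,x=1.5cm,
  tm/.style={draw,rectangle,minimum size=7mm,inner sep=1pt},
  iv/.style={draw,circle,minimum size=7mm,inner sep=1pt}]
  \node[tm] (a) at (0,0) {$u^*$}; \node[iv] (b) at (1,0) {$u$};
  \node[iv] (c) at (2,0) {$v$};   \node[tm] (d) at (3,0) {$v^*$};
  \draw[->] (a)--(b); \draw[->] (b)--(c); \draw[->] (c)--(d);
  \draw[->] (a) to[bend left=40] (c);
  \node[tm] (e) at (5,0) {$v^*$}; \node[iv] (f) at (6,0) {$v$};
  \node[iv] (g) at (7,0) {$u$};   \node[tm] (h) at (8,0) {$u^*$};
  \draw[->] (e)--(f); \draw[->] (f)--(g); \draw[->] (g)--(h);
  \draw[->] (f) to[bend left=40] (h);
\end{tikzpicture}
\caption{The DAG for a single arc $(u,v)$ of $H$, with $u\in L$ (left) or
$u\in R$ (right). In both cases the order $u,v$ costs $2$ and the order $v,u$
costs $3$.}
\label{fig:cost}
\end{figure}

If $H$ is Karp's digraph of a graph $G$ and $L$ consists of the vertices $v''$,
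then $D$ is the DAG that Bentert et al.~\cite{BCD25} build from $G$, less one sink
per vertex of $G$. The cyclic chain of four precedences that ends their proof is
a $4$-cycle of $H$.

\section{\MinRep{} is \NP-complete}

By Proposition~\ref{prop:path}, the second problem asks for a set of vertices
rather than an ordering. We therefore start from a selection problem.

\defproblem{\IS}
{An undirected graph $G=(V,E)$ and an integer $k$.}
{Does $G$ have $k$ pairwise non-adjacent vertices?}

\begin{theorem}[Bentert et al.~\cite{BCD25}]\label{thm:edges}
The problem \MinRep{} is \NP-complete, and it has no $2^{o(n+m)}$-time algorithm
unless the ETH fails.
\end{theorem}

\begin{proof}
Let $(G=(V,E),k)$ be an instance of (B), and let $\vec E$ be any orientation of
$E$. Build $D$ as follows (see Figure~\ref{fig:edges}).
\begin{itemize}
\item For each $v\in V$, take a \emph{gadget} with a set $S_v$ of two sources, two
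internal vertices $a_v,b_v$, and a set $T_v$ of two sinks. It has the four arcs
from $S_v$ to $\{a_v,b_v\}$ and the four arcs from $\{a_v,b_v\}$ to $T_v$.
\item For each $(u,v)\in\vec E$, add the arc $(a_u,b_v)$.
\end{itemize}
All arcs go forward in the order sources, $a$-vertices, $b$-vertices, sinks. So
$D$ is a DAG with $6|V|$ vertices and $M=8|V|+|E|$ arcs, and a path in $D$ uses at
most one arc between gadgets.

Fix a set $X$ of internal vertices and let $Z=\{v\in V\mid a_v,b_v\in X\}$. We
count the arcs of $D_X$ using Proposition~\ref{prop:path}.
\begin{itemize}
\item The gadget of $v$ contains four arcs if $v\in Z$, namely $S_v\times T_v$.
Otherwise it contains eight, since eliminating just one of $a_v,b_v$ trades its
four gadget arcs for $S_v\times T_v$.
\item For $(u,v)\in\vec E$, the arcs between the two gadgets are all arcs from
$a_u$ (or from $S_u$, if $a_u\in X$) to $b_v$ (or to $T_v$, if $b_v\in X$). There
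are $(1+[a_u\in X])(1+[b_v\in X])$ of them.
\end{itemize}
There are no other arcs. Let $e(Z)$ be the number of edges of $G$ with both ends
in $Z$. Since $G$ is cubic, the number $|A(D_X)|$ of arcs in $D_X$ satisfies
\begin{equation}\label{eq:edges}
\begin{aligned}
|A(D_X)| &\ge 8|V|-4|Z|+\sum_{(u,v)\in\vec E}(1+[u\in Z])(1+[v\in Z])\\
         &= 8|V|-4|Z|+|E|+3|Z|+e(Z)\;=\;M-|Z|+e(Z),
\end{aligned}
\end{equation}
with equality when $X=\{a_v,b_v\mid v\in Z\}$.

By the equality case, an independent set of size $k$ yields a DAG with $M-k$ arcs.
Conversely, if $D_X$ has at most $M-k$ arcs, then $|Z|-e(Z)\ge k$. Discarding one
end of each edge inside $Z$ then leaves an independent set of size at least $k$.
So $(G,k)\mapsto(D,M-k)$ is a linear reduction.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,x=1.5cm,y=1.3cm,
  tm/.style={draw,rectangle,minimum size=4mm,inner sep=1pt},
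  iv/.style={draw,circle,minimum size=7mm,inner sep=1pt}]
  \foreach \g/\x/\ya/\yb in {u/0/1/0, v/4/0/1}{
    \node[iv] (a\g) at (\x+1,\ya) {$a_{\g}$};
    \node[iv] (b\g) at (\x+1,\yb) {$b_{\g}$};
    \node at (\x,-0.5) {$S_{\g}$};
    \node at (\x+2,-0.5) {$T_{\g}$};
    \foreach \j in {0,1}{
      \node[tm] (s\g\j) at (\x,\j) {};
      \node[tm] (t\g\j) at (\x+2,\j) {};
      \draw[->] (s\g\j)--(a\g); \draw[->] (s\g\j)--(b\g);
      \draw[->] (a\g)--(t\g\j); \draw[->] (b\g)--(t\g\j);
    }
  }
  \draw[->,very thick] (au) to[bend left=25] (bv);
\end{tikzpicture}
\caption{Two gadgets and the arc for $(u,v)\in\vec E$. Eliminating both internal
vertices of one gadget saves four arcs inside it and doubles the three arcs that
link it to other gadgets.}
\label{fig:edges}
\end{figure}

\section{Conclusion}

The two hardness theorems follow from the counts \eqref{eq:cost}
and~\eqref{eq:edges}. Both constructions have four layers, so the theorems hold
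even for DAGs in which every path has at most three arcs. It would be interesting
to know whether similar counts exist for edge elimination, the direction proposed
in~\cite{BCD25}; our arguments cover only vertex elimination.

\end{document}
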